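\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_u}

\begin{document}

\begin{center}
{\LARGE\bf Macroscopic strings with the fundamental tension in SFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We construct exact, real, source-free solutions of cubic open string field theory
around the tachyon vacuum that describe straight macroscopic fundamental strings,
together with their counterparts in vacuum string field theory. They are condensates
of wound open strings on a single D0--brane. Their Fock coefficients converge, and
their closed string overlaps are obtained in closed form. For any Kalb--Ramond charge
$\nu>0$ the tension is exactly $\nu/2\pi\alpha'$. The energy exceeds tension times
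length by the mass of one D0--brane, however long the string is, and this excess is
localized along the string with a Lorentzian profile.

\section{Introduction}

At the tachyon vacuum of Witten's string field theory (SFT) \cite{W} the D--brane is
gone, but fundamental strings should still be there. A long bundle of $\nu$ of them is
recognized by two numbers: its Kalb--Ramond charge $\nu$ and its tension $\nu T_F$,
where $T_F=1/2\pi\alpha'$. Bonora, Maccaferri, Scherer Santos and Tolla \cite{BMST}
proposed to describe such a string in vacuum string field theory (VSFT) \cite{RSZ} by a
dense sum of D0--brane projectors. Their evidence is the shape of this sum and the way
it attaches to branes. Neither number is computed there, and the energy is infinite.
We will see that the Kalb--Ramond overlap of that sum vanishes.

Flux tubes with the right tension are known in effective actions \cite{eff}, and strings
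between branes are known in Yang--Mills theory \cite{HT}. In SFT itself the results are
more limited. The spikes of \cite{Mich,KORZ} are built order by order and need
external sources. Branes with electric flux \cite{MST,BEF} carry string charge, but
a D--string with flux has energy $(T_{D1}^2+\nu^2T_F^2)^{1/2}$ per unit length. A
decaying D--string in a subcritical field $e<1$ has energy $\nu T_F/e$ per unit length
\cite{MS}. In both cases the excess over the energy of fundamental strings grows with
the length. The general solution of \cite{EM} takes a boundary conformal field theory as
input, and leaves open which one describes a fundamental string.

In this letter we put one D0--brane of mass $M$ on a circle of radius $R$ and condense
the open strings that wind the circle. For every $R$ and every $\nu>0$ we obtain
explicit solutions with the following properties, all exact in $\alpha'$.
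\begin{enumerate}
\item They solve the source-free equation of motion, and their Fock coefficients are
absolutely convergent integrals. Each has an associated VSFT projector.
\item Their gauge invariant overlaps give Kalb--Ramond charge $\nu$, tension $\nu T_F$
and energy $2\pi R\,\nu T_F+M$.
\item Their massless source is a uniform string plus a localized D0--brane. At distance
$y$ from the center of the latter, its energy density is at most
$\pi^2\alpha'/8y^2$ times that of the string.
\item As $R\to\infty$ at fixed $\nu$, the graviton, dilaton and Kalb--Ramond couplings
of the uniform part converge to those of an infinitely thin Nambu--Goto string.
\end{enumerate}
To our knowledge no earlier SFT solution has been shown to have these properties.

We build on two lines of work. The algebraic form of the solution, and the reduction of
its overlap to a difference of tachyon vacuum overlaps, are due to Maccaferri \cite{Mac},
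following \cite{TT,KOS,IKT}. We extend them to currents whose double pole is an operator,
and we prove convergence. The background that results is a supertube \cite{MT} with one
D0--brane, T--dual to a D--string with a travelling wave. Its boundary state was
constructed in \cite{HTT,Tak,BG}. The additivity of supertube energies is known
\cite{MT}, and the superstring couplings averaged over the circle were computed in
the dual frame in \cite{BRT}. In \cite{Tak} the large radius limit is taken at finite
D0--brane density. We keep one D0--brane and fix the string charge. The tube then
collapses to a line, while the D0--brane does not spread along it, and this is what
exposes the fundamental string.

Section 2 fixes the notation. In section 3 we build the solutions and prove convergence.
In section 4 we compute their overlaps, and in the last section we read off charge,
tension and shape.

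\section{Notation and tools}

We set $\alpha'=2$, so $T_F=1/4\pi$. The coordinates are $(x^0,x^i,y)$, with
$i=1,\dots,24$ and $y\sim y+2\pi R$. The reference brane is a D0--brane at the origin. Its
mass $M$ is held fixed when $R$ varies. With the doubling trick,
\begin{equation}
X^\mu=\phi^\mu(z)+D^\mu{}_\nu\,\phi^\nu(\bar z),\qquad
\phi^\mu(z)\phi^\nu(0)\sim-\eta^{\mu\nu}\log z,\qquad
D^\mu{}_\nu={\rm diag}(1,-1,\dots,-1).
\end{equation}

We work in the sliver frame $z=s+iv$, with the string fields $K,B,c$ of \cite{ES}. They
obey $QB=K$, $B^2=[K,B]=0$ and $\{B,c\}=1$. The wedge state $\Omega^t=e^{-tK}$ is a
vertical strip of width $t$. The trace of a product of total width $L$ is a correlator
on the cylinder $z\sim z+L$, which $w=e^{2\pi iz/L}$ maps to the plane. For a boundary
operator $O$, the insertion $O(z)=e^{zK}Oe^{-zK}$ is defined by analytic continuation of
correlators. Factors further to the left sit at larger ${\rm Re}\,z$.

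With $G=(1+K)^{-1}$, the tachyon vacuum is \cite{ES}
\begin{equation}
\Psi_{\rm tv}=G^{1/2}\big(c+Q(Bc)\big)G^{1/2},\qquad
G^{1/2}=\int_0^\infty \frac{dt}{\sqrt{\pi t}}\,e^{-t}\,\Omega^t .
\end{equation}
If $Q\Psi+\Psi^2=0$, then $\hat\Psi=\Psi-\Psi_{\rm tv}$ solves the equation of motion
around the tachyon vacuum,
\begin{equation}
Q\hat\Psi+\{\Psi_{\rm tv},\hat\Psi\}+\hat\Psi^2=0. \label{eom}
\end{equation}
The D0--brane is the solution $\hat\Psi=-\Psi_{\rm tv}$.

Closed strings couple to a solution through the gauge invariant overlaps
$\Tr_V\hat\Psi$ \cite{over}. Here $V=c\tilde c\,V_m$ is inserted at the midpoint and $V_m$
is a $(1,1)$ matter primary, which we take without winding. After doubling, $V_m$ is a sum
of products of a chiral state $\psi$ at $w=0$ and a chiral state $\tilde\psi$ at
$w=\infty$. By linearity it suffices to treat one product. Since
$c(z)=\frac{L}{2\pi i}\,c(w)/w$ and $\langle c(\infty)c(w)c(0)\rangle\propto w$, the ghost
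correlator of $V$ with one $c(z)$ is independent of $z$ and equals $\gamma L$, with
$\gamma$ a nonzero constant. Hence
$\Tr_V[c\,\Omega^L]=\gamma L\langle\tilde\psi|\psi\rangle$. The overlap is cyclic and
vanishes on $Q$--exact states, so if we put
\begin{equation}
\cO_V(\hat\Psi)=-\gamma^{-1}\,\Tr_V\hat\Psi ,
\end{equation}
the D0--brane has $\cO_V=\langle\tilde\psi|\psi\rangle$, its disk one--point function.
Delta functions of energy conservation are omitted throughout.

For massless states $V_m\propto\epsilon_\mu\tilde\epsilon_\nu\,\partial X^\mu\bar\partial
X^\nu e^{ip\cdot X}$, with $p^2=\epsilon\cdot p=\tilde\epsilon\cdot p=0$, we write
$\cO_V=\epsilon_\mu\tilde\epsilon_\nu\Theta^{\mu\nu}(p)$. We normalize $V_m$ so that
\begin{equation}
\Theta^{\mu\nu}_{\rm D0}=-\tfrac M2D^{\mu\nu}=M\delta^\mu_0\delta^\nu_0+\tfrac M2\eta^{\mu\nu}.
\label{D0}
\end{equation}
The symmetric part of $\Theta$ is then the stress tensor, up to a multiple of
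$\eta^{\mu\nu}$ that belongs to the dilaton coupling. The antisymmetric part is the source
of the Kalb--Ramond field. In the same normalization, the world--sheet action of $\nu$
straight fundamental strings along $y$ gives the source per unit length
\begin{equation}
\tau^{\mu\nu}_{\rm NG}=\nu T_F\,\xi^\mu\tilde\xi^\nu,\qquad
\xi^\mu=(1,\vec 0,1),\qquad \tilde\xi^\mu=(D\xi)^\mu=(1,\vec0,-1). \label{NG}
\end{equation}
This is the source we want to reproduce.

\section{Building the solutions}

Let $k=R\,\xi$ and $u=k\cdot\phi=R(\phi^y-\phi^0)$. For integer $m$, the operator
$e^{imu}$ belongs to the boundary spectrum of the D0--brane and carries winding number
$m$. It has weight zero because $k^2=0$. Choose a real trigonometric polynomial with
values in $\mathbb R^{24}$,
\begin{equation}
f(u)=\sum_{|m|\ge m_0}f_m\,e^{imu},\qquad f_{-m}=\bar f_m,\qquad m_0\ge2 ,
\end{equation}
and define $j=f_i(u)\,i\partial\phi^i$. The condition $m_0\geq 2$ only serves to
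simplify section 5. The field $u$ has no contraction with itself or with $\phi^i$.
Therefore $j$ is a primary of weight one, $f(u)^2$ is a primary of weight zero, and the
only singular product among them is
\begin{equation}
j(z)j(z')\sim\frac{f(u(z))\cdot f(u(z'))}{(z-z')^2}. \label{ope}
\end{equation}

With $\rho(v)=e^{-\pi v^2}$ we define, in analogy with \cite{TT},
\begin{align}
\Phi&=\int_{-\infty}^\infty\frac{dv}{2\pi}\;c(iv)\Big[-\rho(v)\,j(iv)
+\tfrac12\rho(v)^2f(u(iv))^2\Big],\\
J&=\{B,\Phi\}=\int_{-\infty}^\infty\frac{dv}{2\pi}\Big[-\rho(v)\,j(iv)
+\tfrac12\rho(v)^2f(u(iv))^2\Big].
\end{align}
Since $Q(cj)=0$ and $Q(cf^2)=c\partial c\,f^2$, we have
$Q\Phi=\frac12\int\frac{dv}{2\pi}\rho^2\,c\partial c\,f^2$. In
$\Phi^2=\frac12\{\Phi,\Phi\}$ the two orderings combine into a residue, because $\rho$ is
entire and decays along vertical lines. The product $c(z)c(z')$ has a simple zero, so
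(\ref{ope}) gives $\Phi^2=\frac12\int\frac{dv}{2\pi}\rho^2\,\partial c\,c\,f^2$. Thus
\begin{equation}
Q\Phi+\Phi^2=0 .
\end{equation}

The field $\Phi$ has zero width, so we pass to the wedge--based form of \cite{Mac}. Put
$K'=K+J$, $\Omega'^t=e^{-tK'}$ and $G'=\int_0^\infty dt\,e^{-t}\Omega'^t$. Our solution is
\begin{equation}
\hat\Psi_f=\Psi_f-\Psi_{\rm tv},\qquad \Psi_f=G^{1/2}\,S\,G^{1/2},\qquad
S=\Phi-\Phi BG'\Phi . \label{sol}
\end{equation}
It is real. Indeed $K,B,c,j$ and $f(u)$ are real string fields, the reality conjugation
fixes the line $z=iv$, and (\ref{sol}) reads the same in both directions.

To check the equation of motion, note that $Q'=Q+[\Phi,\cdot\,\}$ is a nilpotent derivation
with $Q'B=K'$. It therefore annihilates $K'$, $\Omega'^t$ and $G'$. For $Y=BG'=G'B$ this
gives $QY=1-G'-\Phi Y-Y\Phi$, and hence
\begin{equation}
QS=-\Phi G'\Phi . \label{QS}
\end{equation}
Next, $B\Phi G\Phi B=B\Phi GJ-JGB\Phi$ and $GJG'=G'JG=G-G'$. Together these imply
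$Y\Phi G\Phi Y=Y\Phi G-GB\Phi G'$, so that
\begin{equation}
SGS=\Phi(1-Y\Phi)G(1-\Phi Y)\Phi=\Phi\,(G-GJG')\,\Phi=\Phi G'\Phi . \label{SGS}
\end{equation}
Adding (\ref{QS}) and (\ref{SGS}) we get $Q\Psi_f+\Psi_f^2=0$, so $\hat\Psi_f$ solves
(\ref{eom}).

We must still show that the integrals in these manipulations converge. Consider a cylinder
of circumference $L$ on which finitely many strips are filled with $\Omega'$, and let
$\theta(s)$ be the indicator function of these strips. By the Dyson expansion they insert
$\exp(-\int ds\,\theta(s)J(s))$. Here $J(s)$ is $J$ moved to the line ${\rm Re}\,z=s$, and
the $v$ integrals are done before the $s$ integrals.

The field $u$ contracts only with the external states. Write these as Taylor coefficients
at $\lambda=0$ of coherent states with finitely many parameters $\lambda_r$. Wick's theorem
then replaces $u(z)$ by an ordinary function. Momentum conservation becomes an average over
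its constant part $u_0\in[0,2\pi]$, with weight $e^{imu_0}$ if the external momentum is
$mk$. For any other external momentum the correlator vanishes. Set
\begin{equation}
\sigma(s,v)=\theta(s)\,\rho(v)\,f\big(u(s+iv)\big).
\end{equation}
What remains is Gaussian in $\phi^i$, and the Dyson series sums to
\begin{align}
e^{-\int ds\,\theta J}&=e^{W[\sigma]}\;
{:}\exp\Big(\int\frac{ds\,dv}{2\pi}\,\sigma_i\, i\partial\phi^i\Big){:}\ ,\label{wick}\\
W[\sigma]&=\frac1{8\pi^2}\int\! ds\,ds'\!\int\! dv\,dv'\,\sigma(s,v)\cdot\sigma(s',v')\,
\Delta(z-z')-\frac1{4\pi}\int\! ds\,dv\;\sigma^2 .\label{W0}
\end{align}
The propagator is
\begin{equation}
\Delta(z)=\frac{(\pi/L)^2}{\sin^2(\pi z/L)}
=\int_{-\infty}^{\infty}d\kappa\,\frac{\kappa\,e^{-\kappa z}}{1-e^{-\kappa L}},
\qquad 0<{\rm Re}\,z<L . \label{prop}
\end{equation}

Let $\hat\sigma(\omega,\kappa)=\int ds\,dv\,e^{-i\omega s-i\kappa v}\sigma$, with
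$\omega\in\frac{2\pi}L\mathbb Z$. In our applications $\sigma$ is a Schwartz function of
$v$, uniformly in $s$, so we may exchange the $\kappa$ and $s$ integrals. Since
\[
\int_0^Lds\,e^{i\omega s}\frac{\kappa\,e^{-\kappa s}}{1-e^{-\kappa L}}
=\frac{\kappa}{\kappa-i\omega},
\]
the first term of (\ref{W0}) has Fourier multiplier $\kappa/(\kappa-i\omega)$. By Parseval's
identity the second term subtracts 1 from it. We obtain
\begin{equation}
W[\sigma]=\frac1{8\pi^2L}\sum_\omega\int d\kappa\;\frac{i\omega}{\kappa-i\omega}\;
\hat\sigma(\omega,\kappa)\cdot\hat\sigma(-\omega,-\kappa). \label{W}
\end{equation}
This multiplier has modulus at most 1 and real part $-\omega^2/(\kappa^2+\omega^2)$. Hence
the bilinear form associated with $W$ satisfies, in the $L^2$ norm,
\begin{equation}
|W[\sigma_1,\sigma_2]|\le\frac{\|\sigma_1\|\,\|\sigma_2\|}{4\pi},\qquad\qquad
{\rm Re}\,W[\sigma]\le0\quad\hbox{for real }\sigma. \label{bounds}
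\end{equation}

Now contract a Fock state $\chi$ with any finite product of the fields $\Omega^t$,
$\Omega'^t$, $\Phi$, $J$, $B$ and $c$. The state $\chi$ sits at $z=0$ and occupies the strip
$|s|<\frac12$, so $L\ge1$. Its momentum is a multiple of $k$, so $u$ contains no logarithm:
\begin{equation}
u(z)=u_0+\sum_{r\ge0}\lambda_r\,\partial_z^r\Big[\frac\pi L\cot\frac{\pi z}L\Big].
\end{equation}
For $\frac12\le|s|\le\frac L2$ the bracket is bounded by $\pi/2|s|$, and $\Delta$ by the
square of this. Cauchy's estimate gives bounds of the same order on their derivatives,
uniformly in $L$ and $v$. The correlator contains three kinds of factors.
\begin{itemize}
\item At $\lambda=0$ the function $\sigma=\theta\rho f(u_0)$ is real, so $|e^W|\le1$. By
(\ref{bounds}) each $\lambda$--derivative of $W$ is $O(L)$.
\item There are finitely many further matter contractions. Those with $\chi$ are bounded
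pointwise, as just seen, and those within $\chi$ are polynomials in $1/L$. A contraction
between two vertical lines smeared with $\rho f(u)$ is bounded even when the lines approach
each other, because the integrand of (\ref{prop}) has modulus at most $|\kappa|+1/L$.
Integration over $s$ costs at most a factor $L$.
\item The anticommutators leave at most one $B$. Since $zb(z)$ has monodromy $Lb(z)$, this
$B$ can be replaced by the residues of $zb(z)/L$ at the ghost insertions. The resulting
correlators are built from sines of the separations, and only separations from $\chi$ occur
in denominators. They are bounded by a polynomial in $L$ times $\exp(C\sum_a|v_a|)$, which is
integrable against the Gaussians $\rho(v_a)$.
\end{itemize}
The correlator is thus bounded by a polynomial in $L$. The Schwinger integrals carry a factor
$e^{-(L-1)}$ and only integrable singularities $t^{-1/2}$. So the Fock coefficients of
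$\Psi_f$, $Q\Psi_f$, $\Psi_f^2$, and of every term in (\ref{QS}) and (\ref{SGS}), converge
absolutely for every $f$. The integrations by parts behind the resolvent identities leave no
term at infinite width. This proves property 1 for Witten's theory.

The VSFT counterpart is the deformed sliver
\begin{equation}
\Xi_f=\lim_{t\to\infty}\Omega'^t . \label{sliver}
\end{equation}
To see that its Fock coefficients exist, take $L=t+1$ and subtract $\rho(v)f(u_0)$ from
$\sigma$. This changes only the mode $\omega=0$, so by (\ref{W}) it does not change $W$. The
subtracted function and its $\lambda$--derivatives at $\lambda=0$ are bounded by
$C\rho(v)/(1+|s|)$, and they converge pointwise as $L\to\infty$. By (\ref{bounds}), cutting
them off at large $|s|$ produces an error that is small uniformly in $L$. For the cut--off
functions $W$ converges, since $\Delta(z)-z^{-2}\to0$ uniformly on vertical strips. Finally,
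the contractions with the transverse oscillators of $\chi$ are dominated by $C\rho(v)/s^2$.
Hence the limit exists.

Since $\Omega'^t\Omega'^{t'}=\Omega'^{t+t'}$, the matter part of $\Xi_f$ is a projector in
the same sense as the usual sliver \cite{RSZ}: the product is taken before the limit, and
the normalization is the usual one, independent of $f$. Tensoring with the universal ghost
solution, which VSFT assumes, gives a VSFT solution.

\section{Closed string overlaps}

Let the closed string have momentum $p$, with $p_y=n/R$. A nonzero overlap requires
$p+Dp\in\mathbb Zk$, hence $p^0=0$, $Dp=-p$ and $k\cdot p=n$. The mass shell condition is met
by allowing the transverse momentum $p_\perp$ to be complex. This is harmless, because the
overlaps turn out to be entire functions of $p_\perp$. We will show that
\begin{equation}
\cO_V(\hat\Psi_f)=\langle\tilde\psi|\,e^{iA}\,|\psi\rangle,\qquad
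A=\oint\frac{dw}{2\pi i}\,j(w). \label{main}
\end{equation}

We first fill the whole cylinder with $\Omega'$, so that $\theta=1$. The closed string gives
$u=u_0-in\log w+\sum_{r\neq0}\lambda_rw^r$, a finite sum. Since $n$ is an integer, to each
order in $\lambda$ the function $f(u)=\sum_rh_rw^r$ is a Laurent polynomial. For
$\omega=2\pi r/L$ we have $\hat\sigma(\omega,\kappa)=L\,h_r\,e^{-(\kappa-i\omega)^2/4\pi}$.
Shifting the contour to the pole leaves half a residue and a vanishing principal value:
\[
\int d\kappa\,\frac{e^{-(\kappa-i\omega)^2/2\pi}}{\kappa-i\omega}=i\pi\,{\rm sgn}\,\omega .
\]
Therefore (\ref{W}) becomes
\begin{equation}
W=-\tfrac12\sum_{r>0}r\;h_r\cdot h_{-r}. \label{Wfull}
\end{equation}
Because $\int\rho\,dv=1$, the normal ordered factor in (\ref{wick}) is ${:}e^{iA}{:}$, with
$A=\sum_rh_r\cdot\alpha_r$ in terms of the modes $\alpha^i_r$ of $i\partial\phi^i(w)$. The
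exponential of (\ref{Wfull}) is exactly the factor that converts ${:}e^{iA}{:}$ into
$e^{iA}$. Hence
\begin{equation}
\Tr_V[c\,\Omega'^L]=\gamma L\,\langle\tilde\psi|e^{iA}|\psi\rangle . \label{full}
\end{equation}
The matter factor does not depend on $L$. So the right hand side of (\ref{main}) is also the
overlap of the VSFT solution (\ref{sliver}), computed with the wedge cutoff and normalized on
the D0--brane.

Next we write $\Psi_f=\int_0^\infty dL\,e^{-L}\Psi_L$, where $\Psi_L$ collects all terms of
total width $L$. We define the overlap as $\int_0^\infty dL\,e^{-L}\,\Tr_V\Psi_L$. The order
has to be specified because separate terms can be singular as $L\to0$, a feature already
present in \cite{Mac}. At fixed $L>0$ all integrals converge, since $\rho$ dominates any
power of $w$. By cyclicity
\begin{equation}
\Tr_V\Psi_L=\Tr_V[\Omega^L\Phi]-\int_0^Ldt\;\Tr_V[\Omega^{t}\,\Phi B\,\Omega'^{L-t}\Phi].
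\end{equation}
From $Q'(B\Omega'^t)=K'\Omega'^t$ we get
$\Phi B\Omega'^t\Phi=Q(\Phi B\Omega'^t)-\Phi\,\partial_t\Omega'^t$. The exact term drops
out, and
\begin{equation}
\Tr_V\Psi_L=\frac{d}{dL}\int_0^Ldt\;\Tr_V[\Omega^t\,\Phi\,\Omega'^{L-t}]
=\frac{d}{dL}\,\Tr_V\big[c\,(\Omega^L-\Omega'^L)\big].
\end{equation}
In the last step we used that the position of the single $c$ is immaterial, which replaces
$\Phi$ by $J$, and then $\int_0^Ldt\,\Omega^tJ\,\Omega'^{L-t}=\Omega^L-\Omega'^L$. By
(\ref{full}) the result is $\gamma\langle\tilde\psi|1-e^{iA}|\psi\rangle$, independently of
$L$. Integrating over $L$ and subtracting
$\Tr_V\Psi_{\rm tv}=\gamma\langle\tilde\psi|\psi\rangle$ proves (\ref{main}).

We now evaluate (\ref{main}), starting with $n\neq0$. We have $A=\sum_mf_m\cdot A_m$, where
$A^i_m=\oint\frac{dw}{2\pi i}\,i\partial\phi^ie^{imu}$ are DDF operators \cite{DDF}. The
operator product gives
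\begin{equation}
[A^i_m,A^{j}_{m'}]=mn\,\delta^{ij}\delta_{m+m',0}.
\end{equation}
Split $A=A_++A_-$ according to the sign of $mn$. Then
$e^{iA}=e^{iA_-}e^{iA_+}e^{-\frac12[A_+,A_-]}$. The operator $A_m$ preserves the conformal
weight and shifts $p$ by $mk$, so it lowers the oscillator level by $mn$. If $\psi$ has level
$N<m_0|n|$, it follows that $A_+\psi=0$. Nonzero powers of $A_-$ change the momentum and do
not pair with $\tilde\psi$. For all such closed strings, massless or not,
\begin{equation}
\cO_V(\hat\Psi_f)=e^{-\ell|p_y|}\,\langle\tilde\psi|\psi\rangle,\qquad
\ell=\frac R2\sum_{m>0}m\,|f_m|^2 . \label{nonzero}
\end{equation}
The exponential agrees with the normal ordering factor in the boundary states of
\cite{HTT,Tak}. Since $m_0\ge2$, (\ref{nonzero}) covers all massless states with $n\ne0$.

For $n=0$ we consider the states ${:}\,\epsilon_\mu(u)\,\partial\phi^\mu e^{ip\cdot\phi}{:}$,
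on which $A$ closes. The contractions are $i\partial\phi^i(z)$ with $e^{ip\cdot\phi(0)}$,
which gives a factor $p^i/z$, together with
$i\partial\phi^i(z)\,\partial\phi^\mu(0)\sim-i\delta^{i\mu}/z^2$ and
$u(z)\,\partial\phi^\mu(0)\sim k^\mu/z$. The first and third can also occur together.
The four residues give
\begin{equation}
iA:\quad\epsilon\ \mapsto\ i(p\cdot f)\,\epsilon+\big[(\epsilon\cdot f')\,k
-(\epsilon\cdot k)\,f'\big]+i(\epsilon\cdot k)(p\cdot f'')\,k ,
\end{equation}
where primes on $f$ denote $d/du$. The three maps on the right commute. The second has square
$\epsilon\mapsto-(\epsilon\cdot k)f'^2k$ and vanishing cube. The third gives zero when composed
with itself or with the second. Thus
\begin{equation}
e^{iA}:\quad\epsilon\ \mapsto\ e^{ip\cdot f}\Big[\epsilon+(\epsilon\cdot f')\,k
-(\epsilon\cdot k)\,f'+(\epsilon\cdot k)\big(ip\cdot f''-\tfrac12f'^2\big)k\Big].
\end{equation}
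Pairing with $\tilde\psi$ contracts this vector with $D\tilde\epsilon$ and takes its average
$\av{\cdots}$ over one period of $u$. After integrating the $f''$ term by parts we find, for
$n=0$,
\begin{equation}
\Theta^{\mu\nu}(p)=-\frac M2\av{e^{ip\cdot f}\Big[D^{\mu\nu}
+R\big(f'^\mu\tilde\xi^\nu+\xi^\mu f'^\nu\big)
+R^2\big((p\cdot f')^2-\tfrac12f'^2\big)\xi^\mu\tilde\xi^\nu\Big]}. \label{zero}
\end{equation}
Equations (\ref{nonzero}) and (\ref{zero}) give all the graviton, dilaton and Kalb--Ramond
couplings of the solution, with no approximation in $f$, $R$ or $\alpha'$.

\section{Charge and tension}

At $p=0$, (\ref{zero}) reduces to
\begin{equation}
\Theta^{\mu\nu}(0)=\Theta^{\mu\nu}_{\rm D0}+2\pi R\;\nu T_F\,\xi^\mu\tilde\xi^\nu,\qquad
\nu=\frac{MR}2\av{f'^2}=MR\sum_{m>0}m^2|f_m|^2 . \label{total}
\end{equation}
Comparing the antisymmetric part with (\ref{NG}) shows that $\nu$ is the Kalb--Ramond charge.
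Rescaling $f$ gives it any positive value. The tension and the energy are read from
combinations in which the $\eta^{\mu\nu}$ term of (\ref{D0}) cancels:
\begin{equation}
T=\frac{\Theta^{11}(0)-\Theta^{yy}(0)}{2\pi R}=\frac{\nu}{2\pi\alpha'},\qquad
E=\Theta^{00}(0)+\Theta^{11}(0)=2\pi R\,T+M .
\end{equation}
This is property 2.

The condensate of \cite{BMST} fails this test. Each of its terms is a state of the space
directions times the ordinary sliver in the time direction, also in the version with a spatial
$B$ field. That sliver is even under $X^0\to-X^0$, whereas the static vertex operator for
$B_{0y}$ is odd. The overlap therefore vanishes term by term. On the covering space our
solution also starts from an infinite row of D0--branes, but it excites the open strings
between them, and these carry the charge.

Let us now locate the extra energy $M$. The couplings (\ref{nonzero}) and (\ref{zero}) are
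those of the source
\begin{equation}
\Theta^{\mu\nu}(x_\perp,y)=\tau^{\mu\nu}(x_\perp)
+\Theta^{\mu\nu}_{\rm D0}\,P_\ell(y)\,\delta^{24}(x_\perp). \label{source}
\end{equation}
The first term does not depend on $y$. Its transverse Fourier transform is
$\hat\tau=(\Theta-\Theta_{\rm D0})/2\pi R$, with $\Theta$ given by (\ref{zero}). In the second
term
\begin{equation}
P_\ell(y)=\frac1{2\pi R}\sum_{n\in\mathbb Z}e^{(iny-\ell|n|)/R}
=\frac1\pi\sum_{a\in\mathbb Z}\frac{\ell}{\ell^2+(y-2\pi Ra)^2}
\end{equation}
is a periodic Lorentzian of unit integral. So the charge and the tension are exactly uniform,
and the D0--brane is a bead of width $\ell$ on the string.

Comparing (\ref{nonzero}) with (\ref{total}) gives $M\ell\le\nu/2m_0$, so at fixed charge the
bead does not grow with $R$. Moreover, for $0<|y|\le\pi R$,
\[
P_\ell(y)\le\frac{\ell}{4\pi R^2\sin^2(y/2R)}\le\frac{\pi\ell}{4y^2}.
\]
Restoring $\alpha'$, the ratio of the two energy densities obeys
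\begin{equation}
\frac{M\,P_\ell(y)}{\nu T_F}\le\frac{\pi^2\alpha'}{4m_0\,y^2}. \label{tail}
\end{equation}
This proves property 3. The bound is independent of the radius, the charge and the string
coupling. Although $M$ is large at weak coupling, the fundamental string dominates the source a
few string lengths away from the bead.

It remains to make the string thin. Take
\begin{equation}
f(u)=\frac{g(m_0u)}{m_0\sqrt R},\qquad
g_{2a-1}(u)+i\,g_{2a}(u)=\sqrt{\frac{\nu}{6M}}\;\frac{e^{iau}}a,\qquad a=1,\dots,12 .
\end{equation}
Then $\av{g'_ig'_j}=\frac{\nu}{12M}\delta_{ij}$. The charge (\ref{total}) equals $\nu$ for all
$R$ and $m_0$, and $\av{(p\cdot g')^2}\propto p_\perp^2$ vanishes on shell.

Let $R\ge1$, keep $p_\perp$ bounded, and put $\delta=1/(m_0\sqrt R)$, so that
$e^{ip\cdot f}=1+O(\delta)$. The first term of (\ref{zero}) contributes $O(\delta/R)$ to
$\hat\tau$. The second contributes $O(\delta/\sqrt R)$, because $\av{f'}=0$. The third
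contributes $\frac M{8\pi}\av{g'^2}\xi^\mu\tilde\xi^\nu+O(\delta)$. Altogether
\begin{equation}
\hat\tau^{\mu\nu}(p_\perp)=\tau^{\mu\nu}_{\rm NG}+O\Big(\frac1{m_0\sqrt R}\Big).
\end{equation}
This is property 4. As $R\to\infty$ the source (\ref{source}) becomes an infinite Nambu--Goto
string carrying one bead of finite mass. If the limit is taken around the point $y=\pi R$, the
bead disappears by (\ref{tail}) and only (\ref{NG}) is left. One can also keep $R$ finite and
let $m_0\to\infty$. Then $\ell\to0$, and the source becomes a thin wound string plus a
pointlike D0--brane. Both limits are statements about the massless couplings; we do not claim
that the string field itself converges in them.

Some questions are left open. The charge $\nu$ is continuous, since the solutions are
classical. Their stability has not been studied. At finite $R$ one D0--brane is always present.
Finally, our strings are straight, so the curved configurations, the endpoints on higher branes
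and the exchange property discussed in \cite{BMST} have yet to be realized with a nonzero
charge.

\end{document}
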